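\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{center}
\LARGE Boulet's Partition Identity by Symmetry
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $\theta(\lambda)$ count the odd parts of a partition $\lambda$, and write
$\lambda'$ for its conjugate and $|\lambda|$ for its size. Andrews \cite{And}
proved that
\begin{equation}
\label{andrews}
\sum_{\lambda} r^{\theta(\lambda)} s^{\theta(\lambda')} q^{|\lambda|}
=\prod_{j\ge1}\frac{1+rsq^{2j-1}}{(1-q^{4j})(1-r^2q^{4j-2})(1-s^2q^{4j-2})}.
\end{equation}
Sills \cite{Sil} gave a bijective proof, and Yee \cite{Yee} a finite version.
Boulet \cite{Bou} extended (\ref{andrews}) to four parameters and to partitions
with restricted parts and multiplicities.

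The simplest proofs of the four-parameter identity known to us are Boulet's own
and the variant of Fu and Zeng \cite[Section~2]{FZ}. Both pass to a special
class of partitions and cut its diagrams into blocks of four kinds. One then
determines which collections of blocks occur and computes the weight of each
kind. Ishikawa and Zeng \cite{IZ} obtain the identity as a limit of formulas
involving Al-Salam--Chihara polynomials.

We give a proof with no dissection. Conjugation and an inequality show that the
quotient of the two sides involves two of the parameters only through their
product. We may therefore set one of them equal to $-1$, and then everything
cancels on adding a cell to the first row. From the earlier proofs we keep only
the remark that two equal rows have a fixed weight, which Boulet uses to bound
multiplicities. Her column-removing bijection and her block decomposition both
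disappear. The price is that our proof is not bijective.

\section{Main Result}

Fill the odd-numbered rows of the diagram of
$\lambda=(\lambda_1,\lambda_2,\dots)$ with $a,b,a,b,\dots$ and the
even-numbered rows with $c,d,c,d,\dots$. Let $w(\lambda)$ be the product of the
entries, a weight that Boulet attributes to Stanley. For example,
$\lambda=(5,3,2)$ gives
\[
\begin{array}{ccccc}
a&b&a&b&a\\
c&d&c& & \\
a&b& & &
\end{array}
\qquad\qquad w(\lambda)=a^4b^3c^2d.
\]
Equivalently, with $\lambda$ padded by zeros,
\[
w(\lambda)=x_{\lambda_1}y_{\lambda_2}x_{\lambda_3}y_{\lambda_4}\cdots,
\qquad
x_r=a^{\lceil r/2\rceil}b^{\lfloor r/2\rfloor},\quad
y_r=c^{\lceil r/2\rceil}d^{\lfloor r/2\rfloor}.
\]
Write $\Phi=\Phi(a,b,c,d)$ for the total weight of all partitions, and $\Psi$
for that of the partitions into distinct parts. Put
\[
Q=abcd,\qquad (z)_\infty=\prod_{j\ge0}(1-zQ^j).
\]

\begin{theorem}[Boulet]
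\label{all}
\[
\Phi=\frac{(-a)_\infty(-abc)_\infty}{(Q)_\infty(ab)_\infty(ac)_\infty}.
\]
\end{theorem}

\begin{cor}[Boulet]
\label{distinct}
\[
\Psi=\frac{(-a)_\infty(-abc)_\infty}{(ab)_\infty}.
\]
\end{cor}

At $(a,b,c,d)=(rsq,\,sq/r,\,rq/s,\,q/(rs))$ the weight becomes
$r^{\theta(\lambda)}s^{\theta(\lambda')}q^{|\lambda|}$, and Theorem~\ref{all}
becomes (\ref{andrews}).

For the general theorem, fix integers $0\le i<k$, a set $R$ of positive integers
congruent to $i$ modulo $k$, and a positive even integer $\rho(r)$ for each
$r\in R$. Let $\Phi_{i,k;R,\rho}$ be the total weight of the partitions whose
parts are all congruent to $i$ modulo $k$ and in which each $r\in R$ has
multiplicity less than $\rho(r)$. When $R$ is empty we write $\Phi_{i,k}$.

\begin{theorem}[Boulet, corrected]
\label{general}
For all $i,k,R,\rho$ we have
\begin{equation}
\label{mult}
\Phi_{i,k;R,\rho}=\Phi_{i,k}\,T,\qquad
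T=\prod_{r\in R}\bigl(1-(x_ry_r)^{\rho(r)/2}\bigr).
\end{equation}
For $i=0$ we have $\Phi_{0,k;R,\rho}=ST$, where
\[
S=\prod_{j\ge1}
\frac{1+x_{jk}\,y_{(j-1)k}}
{(1-x_{jk}\,y_{jk})\bigl(1-(ab)^{jk}(cd)^{(j-1)k}\bigr)}.
\]
\end{theorem}

This differs in two ways from Theorem~3 in the arXiv version of \cite{Bou},
which is false as printed: its product equals $1$ at $c=0$, so it misses every
partition with one part. First, we have shifted an index in the numerator of $S$
and exchanged the exponents of $b$ and $c$ in the last factor. These two
misprints were corrected by Chen, Yee and Zhu \cite[Theorem~2.2]{CYZ}. Second,
\cite{Bou} asserts a product formula for $i\ne0$ too. No change of exponents can
rescue that assertion.

\begin{prop}
\label{noproduct}
Let $0<i<k$. Then $\Phi_{i,k;R,\rho}$ is not a product of factors
$(1\pm M)^{\pm1}$, with $M$ a nonconstant monomial in $a,b,c,d$, in which the
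number of factors with $\deg M=n$ is bounded by a polynomial in $n$.
\end{prop}

Thus Theorem~\ref{general} covers every case in which a product of Boulet's kind
exists. The modification proposed in \cite{CYZ} for $i\neq0$, which requires an
even number of parts and at most one part $i$, also fails. At $c=d=0$ its two
sides are $1$ and $1/(1-(ab)^k)$.

\section{Proof of these Results}

A diagram has no more $b$'s than $a$'s, so we may work in the ring
$\mathbb{Z}[b][[a,c,d]]$, where the substitution $b=-1$ is allowed.

We start with (\ref{mult}), for which the argument is Boulet's. Inserting two
parts equal to $r$ multiplies the weight of a partition by $x_ry_r$, because the
new rows are adjacent and all lower rows move down by two. By division with
remainder, each partition counted by $\Phi_{i,k}$ arises uniquely from one
counted by $\Phi_{i,k;R,\rho}$ by inserting a multiple of $\rho(r)$ copies of
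each $r\in R$. Summing the geometric series gives
$\Phi_{i,k}=\Phi_{i,k;R,\rho}/T$, which is (\ref{mult}).

Take $k=1$ and $\rho=2$, and let $R$ consist of the odd or of the even positive
integers. Since $x_{2j+1}y_{2j+1}=acQ^j$ and $x_{2j}y_{2j}=Q^j$, we get
\begin{equation}
\label{two}
(ac)_\infty\Phi=\sum_{\text{odd parts distinct}}w(\lambda),
\qquad
(Q)_\infty\Phi=\sum_{\text{even parts distinct}}w(\lambda).
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{all}]
We must show that $F=1$, where
\[
F=(ac)_\infty\Phi\cdot
\frac{(ab)_\infty(Q)_\infty}{(-a)_\infty(-abc)_\infty}.
\]
If the odd parts of $\lambda$ are distinct, then
$\lfloor\lambda_{2m-1}/2\rfloor\ge\lceil\lambda_{2m}/2\rceil$ for all $m$. So by
(\ref{two}), every monomial of $(ac)_\infty\Phi$ has at least as many $b$'s as
$c$'s. The same is true of $ab$, $Q$, $a$ and $abc$, and hence of every monomial
of $F$. But $F$ is symmetric in $b$ and $c$, since conjugating a partition
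exchanges its numbers of $b$'s and $c$'s. Every monomial of $F$ therefore has
equally many of each. In other words, $F$ is a series in $a$, $bc$ and $d$, and
so it suffices to prove $F=1$ at $b=-1$.

At $b=-1$ the factors $(ab)_\infty(ac)_\infty$ cancel the denominator, leaving
$F=(Q)_\infty\Phi$. By (\ref{two}), this is the total weight of the partitions
whose even parts are distinct. Among the nonempty ones, adding $1$ to
$\lambda_1$ is a bijection from those with $\lambda_1$ odd to those with
$\lambda_1$ even; it can be undone because an even $\lambda_1$ exceeds
$\lambda_2$. The added cell contains $b=-1$. So all terms cancel except that of
the empty partition, and $F=1$.
\end{proof}

The symmetry step is an instance of the familiar uniqueness argument for
Wiener--Hopf factorizations: a series with neither positive nor negative powers
of a variable does not depend on it. Adding a cell to the first row is also a
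standard move, used with these weights by Li \cite[Section~3.1]{Li}. We know of
no earlier use of the reduction to $b=-1$.

\begin{proof}[\bf Proof of Corollary~\ref{distinct}]
With $k=1$, $\rho=2$ and $R=\{1,2,\dots\}$, equation (\ref{mult}) reads
$\Psi=(ac)_\infty(Q)_\infty\Phi$. Apply Theorem~\ref{all}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{general}]
It remains to show that $\Phi_{0,k}=S$. For $k=1$ this is Theorem~\ref{all},
since $x_jy_{j-1}$ runs through $a,abc,aQ,abcQ,\dots$ and $x_jy_j$ runs through
$ac,Q,acQ,Q^2,\dots$. In that identity substitute
\[
(a,b,c,d)\mapsto\bigl(x_k,\ (ab)^k/x_k,\ y_k,\ (cd)^k/y_k\bigr).
\]
This sends $ab$ to $(ab)^k$ and $cd$ to $(cd)^k$, and hence $x_r$ to $x_{rk}$
and $y_r$ to $y_{rk}$. So $w(\lambda)$ goes to
$w(k\lambda_1,k\lambda_2,\dots)$, the sum becomes $\Phi_{0,k}$, and the product
becomes $S$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{noproduct}]
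Set $a=b=q$ and $c=d=0$. A product of the stated kind then converges to a
holomorphic function with no zeros in $|q|<1$. On the other hand, only
partitions with at most one part survive, and since $\rho(r)\ge2$ the
multiplicity bounds exclude none of them. Hence $\Phi_{i,k;R,\rho}$ becomes
\[
1+\frac{q^i}{1-q^k}=\frac{1+q^i-q^k}{1-q^k}.
\]
The numerator is positive at $q=1$ and negative for large $q$, so it has a root
greater than $1$. The product of its roots is $\pm1$, so it also has a root in
$|q|<1$, a contradiction.
\end{proof}

\end{document}
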